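\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}_0}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fil}{\operatorname{Fil}}

\begin{document}

\title{A short computation of the $p$-adic Abel--Jacobi map\\
for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of the formula of Blanco-Chac\'on and Sols for the
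$p$-adic Abel--Jacobi map at the cycles attached to a modular curve in a
Hilbert modular surface. Earlier proofs rest on an explicit overconvergent
primitive of a depleted Hilbert modular form. We use an arbitrary primitive on
a small affine open set, and read off its restriction to the curve from the
differential equation that it satisfies.

No hypothesis on the slopes of the Hilbert modular form is needed. For half of
the weights, one sign in the original statement has to be corrected. The
$p$-adic Gross--Zagier formula follows without change.
\end{abstract}

\section{Introduction}

Darmon and Rotger \cite{DR} related the $p$-adic Abel--Jacobi images of
diagonal cycles to values of a triple product $p$-adic $L$-function.
Blanco-Chac\'on and Sols \cite{BS} obtained the analogous relation when two of
the three modular curves are replaced by a Hilbert modular surface. Our purpose
is to show that their formula needs very little of the $p$-adic theory of that
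surface.

We first fix the notation. Let $\mathfrak K$ be a real quadratic field, with
ring of integers $\mathfrak o$, discriminant $d$ and conjugation
$\nu\mapsto\nu'$. Let $\mathfrak a$ be a primitive ideal of norm $N_1$, let
$N_2\geq4$, suppose $d,N_1,N_2$ pairwise coprime, and put $N=dN_1N_2$. Let
$p\nmid N$ split as $\pi\pi'$. We embed $\mathfrak K$ in $\Q_p$ by means of
$\pi$, and we fix an isomorphism $\overline{\Q}_p\simeq\mathbb C$. Schemes are
taken over $\Z_p$. Forms and cohomology classes have coefficients in a large
finite extension $L$ of $\Q_p$, and the Frobenius $\phi$ acts $L$-linearly.

Let $A\to\M$ be the universal $\mathfrak a$-polarized abelian surface with real
multiplication by $\mathfrak o$ and level $N_2$. Let $E\to C$ be the universal
elliptic curve for $\Gamma_0(dN_1)\cap\Gamma_1(N_2)$, and $X$ the
compactification of $C$. The diagonal $\mathfrak H\to\mathfrak H^2$ induces
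$j:C\to\M$. Fix integers $0\leq t\leq n$ and put
\[
k=n+2,\qquad n_0=2n-2t,\qquad k_0=n_0+2 .
\]
Let $W$ be a smooth projective model of the fibre power $A^n$, and $S$ the
Kuga--Sato variety compactifying $E^{n_0}$. The cycle $\Delta_{n,n_0}$ of
$W\times S$ is described in Section \ref{cycles}.

Let $f=\sum_{\nu\in\bb^+}a_\nu q^\nu$ be a cuspidal Hecke eigenform of weight
$(k,k)$ on $\M$. Here $\bb$, the lattice of exponents at the standard cusp, is
a fractional ideal prime to $p$ with $\Tr\bb\subseteq\Z$. Let $g=\sum b_lq^l$
be a normalized cuspidal eigenform of weight $k_0$ on $X$, ordinary at $p$. As
in \cite{BS}, the characters are trivial, so that the Hecke polynomials are
\begin{gather*}
1-a_\pi y+p^{k-1}y^2=(1-\alpha_0y)(1-\alpha_1y),\\
1-a_{\pi'}y+p^{k-1}y^2=(1-\alpha_{0'}y)(1-\alpha_{1'}y),\\
1-b_py+p^{k_0-1}y^2=(1-\beta_0y)(1-\beta_1y),
\end{gather*}
with $\beta_0$ a $p$-adic unit. The form $f$ gives a regular differential
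$\omega_f$ of top degree $2n+2$ on $W$. Let
$\eta_g=\eta_g^{u-r}\in H^{n_0+1}_{dR}(S)$ be the unit root class of $g$. It is
$g$-isotypic, $\phi\eta_g=\beta_0\eta_g$, and
$\langle\omega_g,\eta_g\rangle=1$ for the cup product on $S$. For a $p$-adic
modular form $G$ of weight $k_0$ put
\[
\lambda(G)=\langle e_g\,\omega_{e_{ord}G},\ \eta_g\rangle ,
\]
where $e_{ord}$ is Hida's projector and $e_g$ is the projection to the
$g$-isotypic part of cohomology. We apply this to the two forms
\begin{align*}
F'&=j^*\theta'^{\,-1-t}f^{[\pi']}
   =\sum_{\pi'\nmid\nu}\nu'^{\,-1-t}a_\nu q^{\Tr\nu},\\
F&=j^*\theta^{-1-t}f^{[\pi]}=\sum_{\pi\nmid\nu}\nu^{-1-t}a_\nu q^{\Tr\nu}.
\end{align*}

\begin{theorem}\label{main}
The cycle $\Delta_{n,n_0}$ is null-homologous, and
\[
AJ_p(\Delta_{n,n_0})(\omega_f\otimes\eta_g)
=(-1)^t\,t!\ \frac{\E_1(g)}{\E(f,g)}\
\lambda\Bigl(\frac{F'-(-1)^tF}{2}\Bigr),
\]
where the factors
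\[
\E_1(g)=1-\beta_1^2p^{-k_0},\qquad
\E(f,g)=\prod_{i,i'}\bigl(1-\alpha_i\alpha_{i'}\beta_1p^{2-2k+t}\bigr)
\]
are nonzero. Moreover $\lambda(F)=-(-1)^t\lambda(F')$.
\end{theorem}

For even $t$ this is Theorem 1 of \cite{BS}. We do not need the assumptions
made there that $f$ is nonordinary at $\pi$ and $\pi'$, that $p$ splits in the
field of coefficients, and that $t>0$ unless $n=0$.

For odd $t$ our formula differs from the printed one, which has $F'-F$ for all
$t$. The last assertion of the theorem shows that $\lambda(F'-F)=0$ when $t$ is
odd, so the printed right side then vanishes for every $f$ and $g$. The missing
sign arises because the cycle contracts $t$ pairs of factors by an alternating
pairing. For odd $t$ we prove the corrected formula, not the printed one.

The three proofs known to us, in \cite{BS}, in Blanco-Chac\'on--Fornea
\cite{BF} and in Huang--Kazi \cite{HK}, build an explicit overconvergent
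primitive out of depletions of $f$. In \cite{BS} this relies on a theorem of
Loeffler, Skinner and Zerbes \cite{LSZ}, which is the source of the
nonordinarity hypothesis. In \cite{BF} it relies on Corollary 4.7 of that
paper, and in \cite{HK} on the $p$-adic iteration of the Gauss--Manin
connection.

We omit this step. The reason is easiest to see for $n=0$. If
$\sum(v_\nu\,dz+v'_\nu\,dz')q^\nu$ is any primitive of
$\sum h_\nu q^\nu\,dz'\wedge dz$, then $\nu'v_\nu-\nu v_\nu'=h_\nu$, that is,
\[
v_\nu+v'_\nu=\frac{h_\nu}{\nu'}+\Tr(\nu)\,\frac{v'_\nu}{\nu'} .
\]
The restriction to the curve involves only $v_\nu+v'_\nu$, and $e_{ord}$ kills
the last term provided that the relevant denominators are bounded. A truncation
of the primitive ensures this. Since any primitive will do, we may work on an
affine open set away from the cusps, and Frobenius weights show that nothing is
lost. The Euler factors then come from one generating series. Partial Frobenius
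operators, stabilizations of $f$, nearly overconvergent forms and logarithmic
complexes on the surface do not appear.

Sections 2 and 3 collect the background, Section 4 deals with primitives, and
Section 5 proves Theorem \ref{main}. In Section 6 we deduce Theorem 2 of
\cite{BS}. There $p$ is odd, $\mathbf f$ is a $p$-adic family of Hilbert
eigenforms, $\mathbf g$ is a Hida family, and $L_p(\mathbf f,\mathbf g)$ is the
Garrett--Hida $p$-adic $L$-function, whose definition we recall.

\begin{theorem}\label{GZ}
Let $(r,s)$ be a classical point of weights $(k_0,k)$ with
$2\leq k_0\leq2k-2$, and let $t=k-1-k_0/2$. Then
\[
AJ_p(\Delta_{k-2,k_0-2})(\omega_{f_s}\otimes\eta_{g_r})
=(-1)^t\,t!\ \frac{\E_0(g_r)\E_1(g_r)}{\E(f_s,g_r)}\
L_p(\mathbf f,\mathbf g)(r,s),
\]
where $\E_0(g_r)=1-\beta_1^2p^{1-k_0}\neq0$.
\end{theorem}

Several ingredients are borrowed. The general strategy, and the use of
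$e_{ord}$ to discard derivatives and terms of exponent prime to $p$, are those
of \cite{DR} and \cite{BS}. Huang, Kazi and Marannino \cite{HKM}, following
Sangiovanni Vincentelli and Skinner, treat diagonal classes by relative
cohomology and observe that this applies to Hilbert modular surfaces. Section
\ref{relative} takes the same point of view. The exactness of forms killed by
$U_p$ goes back to Coleman \cite{Co}, and Lemma \ref{rankin} is the classical
identity behind Rankin's method \cite{Sh}. What we add is the combination of
Lemma \ref{primitive}, Proposition \ref{comparison} and Lemma \ref{key}, which
makes an explicit primitive unnecessary.

We close the introduction with the one topological fact that we need. Write
$R^a$ for the $a$-th relative cohomology of $A^n\to\M$.

\begin{lemma}\label{top}
In de Rham cohomology of the generic fibres,
$H^{2n+1}(j^*A^n)=H^1(C,j^*R^{2n})$, and the restriction
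$H^{2n+1}(A^n)\to H^{2n+1}(j^*A^n)$ is zero.
\end{lemma}

\begin{proof}
We may use singular cohomology. The fundamental groups of $\M$ and $C$ are
Zariski dense in $SL_2\times SL_2$ and in the diagonal $SL_2$. Both contain the
element $(-1,-1)$ in their closure, and it acts by $-1$ on $R^{2n+1}$. Hence
$R^{2n+1}$ has no global sections on $\M$ or on $C$. Also $H^1(\M,R^{2n})=0$,
because an arithmetic subgroup of $SL_2(\mathfrak K)$ has trivial $H^1$ in
every finite-dimensional complex representation \cite[\S2.7]{Se}. Thus
$H^{2n+1}(A^n)$ equals the second step of its Leray filtration. That step is
zero over the affine curve $C$.
\end{proof}

\section{Modular forms and their expansions}

\subsection{An affine open set of the surface}

Let $\overline\M$ be the minimal compactification of $\M$. The locus where a
lift of a power of the Hasse invariant does not vanish is an affine open subset
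of $\overline\M$ containing the cusps. Its completion along the standard cusp
is the ring of series $\sum_{\nu\in\bb^+\cup\{0\}}c_\nu q^\nu$ over $\Z_p$ that
are invariant under a certain subgroup of finite index of the totally positive
units \cite{Ch}.

Take a positive rational integer $\nu_0\in\bb$. Every other element of its
orbit under these units has larger trace. By approximating the sum over this
orbit we find a function $B$ on the affine set that vanishes at all the cusps
and has expansion
\[
B=q^{\nu_0}+(\text{terms of larger trace}).
\]
Let $\M_1\subset\M$ be the affine open set where $B$ is invertible, and let
$C_1=j^{-1}\M_1$. Both are smooth, with ordinary special fibre.

Let $\mathcal R$ be the ring of series $\sum_{\nu\in\bb}c_\nu q^\nu$ over
$\Z_p$ whose coefficients tend to $0$ on every half-plane
$\Tr\nu\leq\text{const}$. It is $p$-adically complete and $B$ is a unit in it.
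So the expansion at the Tate object is defined on the $p$-adic completion of
$\M_1$, with values in $\mathcal R$. It is injective, because the special fibre
is integral. Restriction to $C_1$ is given by $q^\nu\mapsto q^{\Tr\nu}$. In
particular, \emph{every overconvergent section on $\M_1$ or $C_1$ has an
expansion with bounded coefficients}.

\subsection{Derivatives and Frobenius}\label{frob}

The facts in this subsection are standard; see \cite[\S\S1.11, 2.6]{Ka}, and
\cite[\S3.1]{KL} for overconvergence. The action of $\mathfrak o$ splits
$H^1_{dR}(A/\M)$ as $\HH\oplus\HH'$. The bundle of symmetric tensors
\[
\V=\Sym^n\HH\otimes\Sym^n\HH'\subseteq(\HH\otimes\HH')^{\otimes n}
\subseteq R^{2n}
\]
is a direct summand, stable under the Gauss--Manin connection $\nabla$ and
under Frobenius. Let $\Omega^\bullet(\V)$ be its complex of overconvergent
differentials on $\M_1$.

At the Tate object there is a basis $dz,dz'$ of differentials with
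$dq^\nu=q^\nu(\nu\,dz+\nu'dz')$. There are bases $\omega,\eta$ of $\HH$ and
$\omega',\eta'$ of $\HH'$ with $\nabla\omega=\eta\,dz$,
$\nabla\omega'=\eta'dz'$ and $\nabla\eta=\nabla\eta'=0$. Thus, for a constant
tensor $v$,
\begin{equation}\label{nabla}
\nabla(q^\nu v)=q^\nu\bigl((\nu+D)v\,dz+(\nu'+D')v\,dz'\bigr),
\end{equation}
where $D$ and $D'$ are the commuting nilpotent derivations $\omega\mapsto\eta$
and $\omega'\mapsto\eta'$. Put
$w=\omega^{\otimes n}\otimes\omega'^{\otimes n}$. A form $h$ of weight $(k,k)$
gives $\omega_h=h\,w\,dz'\wedge dz\in\Omega^2(\V)$, which is also a
differential of top degree on the total space of $A^n$.

Division by the canonical subgroup defines an overconvergent lift $\phi$ of
Frobenius on $\M_1$ and on $A|_{\M_1}$, compatible through $j$ with the usual
lift on $C_1$. It sends $q^\nu$ to $q^{p\nu}$, multiplies
$\omega,\omega',dz,dz'$ by $p$, and fixes $\eta,\eta'$. On all complexes and
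cohomology groups we put
\[
\Phi=p^{2-2k}\phi ,
\]
so that $\Phi\omega_h=\omega_{V_ph}$, where $V_pq^\nu=q^{p\nu}$. On the generic
fibre, $\phi$ is finite \'etale of degree $p^2$ and $\phi^*\V\simeq\V$. So
$\psi=p^{-2}\operatorname{trace}_\phi$ is an endomorphism of the complex
$\Omega^\bullet(\V)$ with $\psi\phi=1$. It is the usual operator $U_p$ up to
normalization: it sends $q^\nu v$ to $q^{\nu/p}\phi^{-1}v$ if $\nu\in p\bb$,
and to $0$ otherwise.

\subsection{Hecke relations}

Put $Q(y)=\prod_{i,i'}(1-\alpha_i\alpha_{i'}y)$.

\begin{lemma}\label{rankin}
The expansion of $Q(V_p)f$ has no exponent in $p^4\bb$. If $\nu$ is prime to
$\pi$ and $\pi'$, then
\[
\sum_{m\geq0}a_{p^m\nu}\,y^m=\frac{1-p^{2k-2}y^2}{Q(y)}\;a_\nu .
\]
\end{lemma}

\begin{proof}
Define $a(\pi^m)$ by $\sum a(\pi^m)y^m=(1-a_\pi y+p^{k-1}y^2)^{-1}$, and
$a(\pi'^m)$ likewise. If $\nu$ has valuations $u,u'$ at $\pi,\pi'$, the Hecke
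relations say that $a_{p^m\nu}$ is $a(\pi^{u+m})\,a(\pi'^{\,u'+m})$ times a
constant independent of $m$. Each of these two sequences is a matrix
coefficient of the $m$-th power of a $2\times2$ matrix, with eigenvalues
$\alpha_i$ and $\alpha_{i'}$ respectively. The Cayley--Hamilton theorem for the
tensor product shows that $Q(y)\sum_ma_{p^m\nu}y^m$ is a polynomial of degree
at most $3$. This gives the first assertion. For $u=u'=0$, multiplying out
shows that its four coefficients are $a_\nu,\ 0,\ -p^{2k-2}a_\nu,\ 0$.
\end{proof}

\subsection{$p$-adic forms on the modular curve}\label{curve}

Let $\LL=H^1_{dR}(E/C)$, with its basis $\omega_0,\eta_0$ at the Tate curve,
where $\nabla\omega_0=\eta_0\,dq/q$ and $\nabla\eta_0=0$. Write
$\LL^{n_0}=\Sym^{n_0}\LL$. For $n_0>0$ let $\epsilon$ be Scholl's projector on
$S$. For $n_0=0$, when $S=X$, let $\epsilon$ be the correspondence
$\mathrm{diag}-o\times X-X\times o$ for a rational point $o$. In both cases
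$H_{par}=\epsilon H^*_{dR}(S)$ lies in degree $n_0+1$ and injects into
$H^1_{dR}(C,\LL^{n_0})$ \cite{Sc}.

We use the following results of Hida and Coleman; see \cite{Co} and
\cite[\S2]{DR}. The limit $e_{ord}=\lim U_p^{m!}$ exists on $p$-adic modular
forms of weight $k_0$, and its image consists of overconvergent forms. The map
$G\mapsto\omega_G=G\,\omega_0^{n_0}dq/q$ sends the overconvergent forms of
weight $k_0$ onto the first rigid cohomology of the ordinary locus of $C$ with
coefficients in $\LL^{n_0}$. That space contains $H_{par}$, and $\phi$ acts on
it as $p^{k_0-1}V_p=p^{k_0-1}U_p^{-1}$.

Since $\phi$ multiplies the cup product by $p^{k_0-1}$, the functional
$G\mapsto\langle e_g\omega_G,\eta_g\rangle$ is an eigenvector of $U_p$ with the
unit eigenvalue $\beta_0$. It is therefore unchanged by $e_{ord}$, and
\begin{equation}\label{lambda}
\lambda\circ V_p=\beta_0^{-1}\lambda,\qquad
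\lambda(G)=\langle\omega_G,\eta_g\rangle\ \text{ if $G$ is overconvergent and }
[\omega_G]\in H_{par}.
\end{equation}

\begin{definition}
A series $\sum_{l\in\Z}c_lq^l$ is \emph{negligible} if
$\sup_{p^m\mid l}|c_l|_p\to0$ as $m\to\infty$. We write $G_1\approx G_2$ if
$G_1-G_2$ is negligible.
\end{definition}

This relation is preserved by $V_p$. A negligible $p$-adic modular form is
killed by $e_{ord}$, hence by $\lambda$.

The series $F'$ is a $p$-adic modular form of weight $k_0$, being the limit of
the forms $j^*\theta'^{\,(p-1)p^m-1-t}f$ \cite[\S2.6]{Ka}. The same holds for
$F$. An exponent divisible by exactly one of $\pi,\pi'$ has trace prime to $p$.
Therefore
\begin{equation}\label{flat}
F'\approx\sum_{\pi\nmid\nu,\ \pi'\nmid\nu}\nu'^{\,-1-t}a_\nu q^{\Tr\nu},
\end{equation}
and likewise for $F$. For the remaining $\nu$ we have
$\nu^{-1-t}\equiv(-\nu')^{-1-t}$ modulo $\Tr(\nu)\Z_p$. So
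$F\approx-(-1)^tF'$, which is the last assertion of Theorem \ref{main}.

\section{The cycles and their Abel--Jacobi images}

\subsection{Null-homologous cycles}\label{cycles}

The diagonal $\mathbb C\to\mathbb C^2$ gives a homomorphism
$\iota_1:E\to j^*A$. It identifies each of $j^*\HH$ and $j^*\HH'$ with $\LL$,
carrying $\omega,\omega'$ to $\omega_0$ and $\eta,\eta'$ to $\eta_0$. Let
\[
c:j^*\V=\Sym^n\LL\otimes\Sym^n\LL\longrightarrow\LL^{n_0}
\]
be the following horizontal map. It contracts the first $t$ factors of one
tensor with the first $t$ factors of the other, by the alternating pairing with
$(\omega_0,\eta_0)=1$, and multiplies the $n_0$ remaining factors.

Let $T\to X$ be a smooth projective model of $j^*A^n\to C$ with a morphism
$i:T\to W$ extending the natural one. Its dimension is $2n+1$. Cycles are
linear combinations of images of smooth projective $\Z_p$-schemes. As in
\cite{BS}, these models and the maps between them are part of the data; they
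come from toroidal compactification \cite[Ch.~VI]{FC}. We use no property of
their boundaries. A cycle $Z$ of dimension $2n-t+1$ on $T\times S$ defines
$Z^*:H^a(T)\to H^{a-2t}(S)$ by
$\langle Z^*\xi,\gamma\rangle=\int_Z\xi\otimes\gamma$.

\begin{definition}
Let $Z_0$ be such a cycle, with coefficients in $\mathfrak K$ and supported on
$T\times_XS$, whose action on the fibres over $C$, followed by the projection
to $\LL^{n_0}$, is $c$ on $j^*\V$. Put $Z=(1\times\epsilon)Z_0$ and
$\Delta_{n,n_0}=(i\times1)_*Z$.
\end{definition}

We prove Theorem \ref{main} for every such $Z_0$. In \cite{BS}, $j^*A$ is
written as $E\times E$ with the factors carrying $\HH$ and $\HH'$. Then $Z_0$
is the graph of the projection to $E^{n_0}$ of a partial diagonal
$E^{2n-t}\subseteq E^n\times E^n$, with Scholl's projectors applied to the two
factors $E^n$. These projectors fix $\V$, and integration over a diagonal
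$E\subset E\times E$ is the pairing, so this cycle acts as $c$.

Such a splitting of $j^*A$ must be understood as a correspondence with
coefficients in $\mathfrak K$, so we also give an explicit choice. Define
$\iota_2:E^2\to j^*A$ by
$\iota_2(P_1,P_2)=\sqrt d\,\iota_1(P_1)+\iota_1(P_2)$. For $v\in\HH$ and
$v'\in\HH'$, the component of $\iota_2^*(v\wedge v')$ in $\LL\otimes\LL$ is
$\sqrt d\,(v\otimes v'+v'\otimes v)$. So one may take for $Z_0$ the image of
$E^t\times E^{n_0}$ under $(\iota_1^t\times\iota_2^{n-t},\mathrm{pr}_2)$,
multiplied by $\pm(2\sqrt d)^{t-n}$, the sign depending on the K\"unneth
conventions. For $n=0$ we get the modified diagonal.

The action of $Z_0$ on the fibres extends $c$ to a horizontal map
$j^*R^{2n}\to\LL^{n_0}$, still denoted $c$. By Lemma \ref{top} and the
functoriality of the Leray spectral sequence,
\begin{equation}\label{fibre}
(Z^*\xi)|_C=c(\xi|_{j^*A^n})\quad\text{in }H^1_{dR}(C,\LL^{n_0}),
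\qquad\text{for all }\xi\in H^{2n+1}(T).
\end{equation}
The class of $\Delta_{n,n_0}$ corresponds to the map $Z^*i^*$, which has values
in $H_{par}$. This map can be nonzero only on $H^{2n+1}(W)$, and there it
vanishes by (\ref{fibre}) and Lemma \ref{top}. Hence $\Delta_{n,n_0}$ is
null-homologous.

\subsection{Rigid and finite polynomial cohomology}

The rigid cohomology of a smooth $\mathbb F_p$-scheme is finite-dimensional
\cite{Bt} and is computed by functorial complexes \cite{Be2}. For the reduction
of a smooth $\Z_p$-scheme it is, functorially, the de Rham cohomology of the
associated dagger space \cite{GK}. In the proper case it is the de Rham
cohomology of the generic fibre.

We say that a class has \emph{weights $\geq a$} if it is killed by a polynomial
in $\phi$ whose roots have complex absolute value $\geq p^{a/2}$. This property
is stable under extensions. The $a$-th rigid cohomology of a smooth scheme with
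supports in a closed subset has weights $\geq a$ \cite[\S2]{Chi}.

We recall Besser's theory \cite[\S2 and Theorem 1.2]{Be1}. Let $Y$ be smooth
and projective over $\Z_p$. A class in $H^a_{fp}(Y,b)$ is represented by a pair
$(\gamma,\sigma)$, where $\gamma$ is a de Rham cocycle in $\Fil^b$, $\sigma$ is
a rigid cochain, and $d\sigma=P_0(\phi)\gamma$. Here $P_0$ is a rational
polynomial whose roots have absolute value $p^{a/2}$. There is a functorial
exact sequence
\[
0\to H^{a-1}_{dR}(Y)/\Fil^b\xrightarrow{\ \mathbf i\ }H^a_{fp}(Y,b)
\to\Fil^bH^a_{dR}(Y)\to0,\qquad \mathbf i(\xi)=(0,P_0(\phi)\xi).
\]
There are cup products, and
$\mathbf i(\xi)\cup\widetilde\gamma=\mathbf i(\xi\cup\gamma)$ for every lift
$\widetilde\gamma$ of $\gamma$. In top degree the trace is given by
$tr_Y\,\mathbf i(\xi)=\int_Y\xi$. For a null-homologous cycle $\sum r_lY_l$,
\begin{equation}\label{AJ}
AJ_p\Bigl(\sum r_lY_l\Bigr)(\gamma)=\sum r_l\,tr_{Y_l}(\widetilde\gamma|_{Y_l})
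\end{equation}
for any lift $\widetilde\gamma$. This is the definition of $AJ_p$ used in
\cite{BS}.

\subsection{Passage to relative cohomology}\label{relative}

Let $H^*(W,T)$ be the cohomology of the mapping fibre of $i^*$, and let
$\delta:H^{2n+1}(T)\to H^{2n+2}(W,T)$ be the boundary map. We choose its sign
so that
\begin{equation}\label{boundary}
[(d\sigma,0)]=\delta[i^*\sigma]\qquad
\text{for every cochain $\sigma$ with $i^*d\sigma=0$.}
\end{equation}
Since $\dim T=2n+1$, we have $i^*\omega_f=0$. So $(\omega_f,0)$ defines a class
$\omega_f^{rel}\in H^{2n+2}(W,T)$. Put
\[
x=p^{-1-t}\beta_0^{-1}=\beta_1p^{2-2k+t}.
\]

\begin{lemma}\label{xi}
There is $\xi\in H^{2n+1}(T)$ such that $\omega_f^{rel}-\delta\xi$ has weights
$\geq2n+2$ and, for every polynomial $P$,
\[
\langle Z^*P(\Phi)\xi,\eta_g\rangle
=P(x)\,AJ_p(\Delta_{n,n_0})(\omega_f\otimes\eta_g).
\]
\end{lemma}

\begin{proof}
Lift $\omega_f$ to
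$\widetilde\omega_f=(\omega_f,\sigma)\in H^{2n+2}_{fp}(W,2n+2)$, with
$d\sigma=P_0(\phi)\omega_f$. Then $i^*\widetilde\omega_f=(0,i^*\sigma)$ equals
$\mathbf i(\xi)$, where $P_0(\phi)\xi=[i^*\sigma]$. By (\ref{boundary}),
$P_0(\phi)$ kills $\omega_f^{rel}-\delta\xi$.

Let $\widetilde\eta_g\in H_{fp}^{n_0+1}(S,0)$ lift $\eta_g$. Then
$\widetilde\omega_f\cup\widetilde\eta_g$ lifts $\omega_f\otimes\eta_g$, and its
pullback to $T\times S$ is $\mathbf i(\xi\otimes\eta_g)$. So (\ref{AJ}) gives
the value $\int_Z\xi\otimes\eta_g$, which is the formula for $P=1$. Finally,
$\phi$ acts as $p^{2n-t+1}$ on the top cohomology of each component of $Z$, and
$\phi\eta_g=\beta_0\eta_g$. Hence the functional $\int_Z(\cdot)\otimes\eta_g$
is an eigenvector of $\Phi$ with eigenvalue
$p^{2-2k}p^{2n-t+1}\beta_0^{-1}=x$.
\end{proof}

\section{Primitives on the affine open set}

\subsection{A truncated primitive}

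Let $W_1$ and $T_1$ be the dagger spaces attached to $A^n|_{\M_1}$ and
$j^*A^n|_{C_1}$.

\begin{lemma}\label{primitive}
There is $\varrho_0\in\Omega^1(\V)$ with $\nabla\varrho_0=Q(\Phi)\omega_f$
whose expansion has no exponent in $p^4\bb$.
\end{lemma}

\begin{proof}
The Leray spectral sequence of $W_1$ degenerates, since multiplication by $2$
on $A^n$ acts as $2^a$ on $R^a$. So the cohomology of $\Omega^\bullet(\V)$ is a
subquotient of that of $W_1$, and it is finite-dimensional. As $\psi\phi=1$,
the operator $\Pi=\phi^4\psi^4$ is therefore the identity on cohomology.

On expansions, $\Pi$ keeps exactly the terms with exponent in $p^4\bb$. By
Lemma \ref{rankin} it kills $Q(\Phi)\omega_f$. Hence
$Q(\Phi)\omega_f=\nabla\varrho_1$ for some $\varrho_1$, and we take
$\varrho_0=(1-\Pi)\varrho_1$.
\end{proof}

\subsection{Comparison with the global class}

Since $C_1$ is a curve, the first overconvergent de Rham cohomology of $j^*\V$
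on $C_1$ is a subspace of $H^{2n+1}(T_1)$.

\begin{proposition}\label{comparison}
The class $Q(\Phi)\xi|_{T_1}-[j^*\varrho_0]\in H^{2n+1}(T_1)$ has weights
$\geq2n+2$.
\end{proposition}

\begin{proof}
We first lift $\varrho_0$ to $W_1$. Filter a \v Cech--de Rham complex of $W_1$
by the number of differentials coming from the base:
$K^0\supseteq K^1\supseteq K^2\supseteq K^3=0$. Then
$H^{a+b}(K^a/K^{a+1})=\Omega^a(R^b)$, and the connecting maps are $\nabla$
\cite{KO}. Represent $\varrho_0$ by a cochain $\sigma\in K^1$ with
$d\sigma\in K^2$. The cocycles $d\sigma$ and $Q(\Phi)\omega_f$ have the same
class in $H^{2n+2}(K^2)=\Omega^2(R^{2n})$. After changing $\sigma$ by an
element of $K^2$, we may therefore suppose that $d\sigma=Q(\Phi)\omega_f$. The
cocycle $i^*\sigma$ represents $[j^*\varrho_0]$. So (\ref{boundary}), for the
pair $(W_1,T_1)$, gives
\[
\delta[j^*\varrho_0]=Q(\Phi)\,\omega_f^{rel}\quad\text{in }H^{2n+2}(W_1,T_1).
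\]
By Lemma \ref{xi}, the image of our class under $\delta$ has weights
$\geq2n+2$.

It remains to see that the kernel of $\delta$ has weights $\geq2n+2$. This
kernel is $i^*H^{2n+1}(W_1)$. By Lemma \ref{top}, $i^*$ kills the classes that
extend to $W$. So the kernel is a quotient of the cokernel of
$H^{2n+1}(W)\to H^{2n+1}(W_1)$. That cokernel embeds in the rigid cohomology of
degree $2n+2$ of $W_{\mathbb F_p}$ with supports in the complement of
$A^n|_{\M_1}$, which has weights $\geq2n+2$.
\end{proof}

\section{Evaluation of the Abel--Jacobi map}

For a constant tensor $v$ in $\V$, let $c_0(v)$ be the coefficient of
$\omega_0^{n_0}$ in $c(v)$. It has two properties:
\begin{equation}\label{c0}
c_0\circ(D+D')=0,\qquad
c_0(D'^{\,m}w)=\begin{cases}t!&\text{if }m=t,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The first holds because $c$ is horizontal, so that $c(Dv+D'v)$ is divisible by
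$\eta_0$. For the second, $D'^{\,m}w$ is $m!$ times the sum of the tensors
obtained from $w$ by changing $m$ of the factors $\omega'$ into $\eta'$. Such a
tensor contributes only when the changed factors are exactly the $t$ contracted
ones, and then it contributes $1$.

For $\varrho=\sum_\nu(v_\nu\,dz+v'_\nu\,dz')q^\nu$ in $\Omega^1(\V)$, the
coefficient of $\omega_0^{n_0}dq/q$ in $c(j^*\varrho)$ is the series
\[
G_\varrho=\sum_\nu c_0(v_\nu+v'_\nu)\,q^{\Tr\nu}.
\]

\begin{lemma}\label{key}
Suppose that $\nabla\varrho=\omega_h$ with $h=\sum h_\nu q^\nu$, and that for
some $m_0$ the expansion of $\varrho$ has no exponent in $p^{m_0}\bb$. Then
\[
G_\varrho\approx(-1)^t\,t!\sum_{|\nu|_p=|\nu'|_p\neq0}
\nu'^{\,-1-t}h_\nu\,q^{\Tr\nu}.
\]
\end{lemma}

\begin{proof}
We compare the coefficients of $q^l$ for $p^{m_0}\mid l$. Exponents in
$p^{m_0}\bb$ contribute to neither side. Any other $\nu$ of trace $l$ has
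$\max(|\nu|_p,|\nu'|_p)>p^{-m_0}\geq|\nu+\nu'|_p$, so that
$|\nu|_p=|\nu'|_p>p^{-m_0}$. For these $\nu$ the operator
\[
(\nu'+D')^{-1}=\sum_{m=0}^n(-1)^m\nu'^{\,-1-m}D'^{\,m}
\]
is bounded independently of $\nu$ and $l$. By (\ref{nabla}), the equation
$\nabla\varrho=\omega_h$ reads $(\nu'+D')v_\nu-(\nu+D)v'_\nu=h_\nu w$.
Equivalently,
\[
v_\nu+v'_\nu=h_\nu\,(\nu'+D')^{-1}w+(l+D+D')(\nu'+D')^{-1}v'_\nu .
\]
Applying $c_0$ and using (\ref{c0}), we obtain
\[
c_0(v_\nu+v'_\nu)=(-1)^t\,t!\,\nu'^{\,-1-t}h_\nu
+l\cdot c_0\bigl((\nu'+D')^{-1}v'_\nu\bigr).
\]
The $v'_\nu$ are bounded, so the two coefficients of $q^l$ differ by
$O(|l|_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Ramanujan bounds \cite{Bl,De}, the $\alpha_i$ and $\alpha_{i'}$ have
complex absolute value $p^{(k-1)/2}$, and $|\beta_1|=p^{(k_0-1)/2}$. So the
roots of $Q$ have absolute value $p^{1-k}$, whereas $|x|=p^{1/2-k}$. In
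particular
\[
\E(f,g)=Q(x)\neq0,\qquad\E_1(g)=1-p^{2k-2}x^2\neq0 .
\]

By Proposition \ref{comparison}, the class $Q(\Phi)\xi|_{T_1}-[j^*\varrho_0]$
is killed by $P_1(\Phi)$ for a polynomial $P_1$ whose roots have absolute value
$\geq p^{2-2k}p^{n+1}=p^{1-k}$. Put
\[
P=P_1Q,\qquad\varrho=P_1(\Phi)\varrho_0,\qquad h=P(V_p)f .
\]
Then $P(x)\neq0$, $\nabla\varrho=\omega_h$ and
$[j^*\varrho]=P(\Phi)\xi|_{T_1}$. Moreover $\varrho$ satisfies the hypothesis
of Lemma \ref{key} with $m_0=4+\deg P_1$.

Represent $Z^*P(\Phi)\xi\in H_{par}$ by an overconvergent form $G$ of weight
$k_0$. By (\ref{lambda}) and Lemma \ref{xi},
\begin{equation}\label{one}
\lambda(G)=P(x)\,AJ_p(\Delta_{n,n_0})(\omega_f\otimes\eta_g).
\end{equation}
By (\ref{fibre}), $\omega_G-c(j^*\varrho)=\nabla\tau$ for an overconvergent
section $\tau$ of $\LL^{n_0}$ on $C_1$. The coefficient of
$\omega_0^{n_0}dq/q$ in $\nabla\tau$ is $q\frac{d}{dq}$ of a bounded series, so
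it is negligible. Thus $G\approx G_\varrho$.

The exponents in the sum of Lemma \ref{key} are the $p^m\nu$ with $m\geq0$ and
$\nu$ prime to $\pi$ and $\pi'$. For such $\nu$, Lemma \ref{rankin} gives
\[
\sum_{m\geq0}h_{p^m\nu}\,y^m=R(y)\,a_\nu,\qquad
R(y)=P_1(y)\,(1-p^{2k-2}y^2).
\]
With (\ref{flat}), Lemma \ref{key} therefore says that
\[
G\approx(-1)^t\,t!\ R(p^{-1-t}V_p)\,F' .
\]
Both sides are $p$-adic modular forms of weight $k_0$. Applying $\lambda$ and
using (\ref{lambda}), we get
\begin{equation}\label{two}
\lambda(G)=(-1)^t\,t!\,R(x)\,\lambda(F').
\end{equation}
Now $R(x)/P(x)=\E_1(g)/\E(f,g)$, and
$\lambda(F')=\frac12\lambda(F'-(-1)^tF)$ by Section \ref{curve}. The theorem
follows by comparing (\ref{one}) and (\ref{two}).
\end{proof}

\section{Families and the $p$-adic Gross--Zagier formula}

We keep the families and the $L$-function of \cite{BS}. Let $p$ be odd. Let
$\mathbf g$ be a Hida family of newforms of tame level $N$. Its classical
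specializations are the stabilizations $g_r^{(p)}=(1-\beta_1V_p)g_r$. Let
$\mathbf f=\sum\mathbf a_\nu q^\nu$ be a $p$-adic family of Hilbert eigenforms
$f_s$ of parallel weight, such as those of \cite{Ya}.

Write $u=\mu(u)\langle u\rangle$ for $u\in\Z_p^\times$, with $\mu$ the
Teichm\"uller character. Regard $t=k-1-k_0/2$ as a $p$-adic variable, put
$\kappa(u)=\mu(u)^{-1}\langle u\rangle^{-1-t}$, and form the ordinary family
\[
\mathbf h=\tfrac12\,e_{ord}\Bigl(
\sum_{\pi'\nmid\nu}\kappa(\nu')\,\mathbf a_\nu q^{\Tr\nu}
-\sum_{\pi\nmid\nu}\kappa(\nu)\,\mathbf a_\nu q^{\Tr\nu}\Bigr).
\]
Only the $\nu$ prime to $\pi$ and $\pi'$ survive $e_{ord}$, so it does not
matter whether $\mathbf f$ specializes to $f_s$ or to a stabilization of it.
The classical points are the pairs $(r,s)$ of classical weights for which $t$
is an integer divisible by $p-1$. At such a point $\kappa(u)=u^{-1-t}$, so
$\mathbf h_{r,s}=\frac12e_{ord}(F'-F)$, with $F'$ and $F$ formed from $f_s$.

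The coefficient of $\mathbf g$ in an ordinary family is a meromorphic function.
It is regular at the classical points, and its value there is the coefficient
of $g_r^{(p)}$ in the specialization \cite[Lemma 2.19]{DR}. By definition,
$L_p(\mathbf f,\mathbf g)$ is the coefficient of $\mathbf g$ in $\mathbf h$.
Thus
\begin{equation}\label{Lp}
e_{g_r}\mathbf h_{r,s}=L_p(\mathbf f,\mathbf g)(r,s)\;g_r^{(p)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{GZ}]
Let $\lambda$ be the functional attached to $g_r$. By (\ref{lambda}),
\[
\lambda(g_r^{(p)})=1-\beta_1\beta_0^{-1}=\E_0(g_r),
\]
which is a $p$-adic unit. So (\ref{Lp}) gives
$\frac12\lambda(F'-F)=\E_0(g_r)\,L_p(\mathbf f,\mathbf g)(r,s)$. The integer
$t$ is even, being divisible by $p-1$, and Theorem \ref{main} for $f_s$ and
$g_r$ gives the formula.
\end{proof}

\end{document}
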